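# One slash and three colours: a short proof that two-variable IF logic is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontinen, Kuusisto, Lohmann and Virtema proved that satisfiability and finite satisfiability are Π⁰₁-complete and Σ⁰₁-complete for two-variable independence-friendly logic IF², but NEXPTIME-complete for two-variable dependence logic D². We give a short proof. Both lower bounds for IF² come from one construction, directly from the halting problem. It uses one slashed quantifier, one binary relation and no equality, and it needs no tiling theorem. One translation gives all four upper bounds.

## 1. Known results and what is new

We prove the following theorem in full.

**Theorem 1** (Kontinen, Kuusisto, Lohmann, Virtema [1]).

- (a) Sat(IF²) is Π⁰₁-complete, and FinSat(IF²) is Σ⁰₁-complete.
- (b) Sat(D²) and FinSat(D²) are NEXPTIME-complete.
- (c) IF² is strictly more expressive than D², even on finite structures.

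Part (b) was later extended to other team logics [2]. The hard part of [1] is the pair of lower bounds in (a), and I know of no other published proof of them.

That proof (Section 4 of the arXiv version) has two stages. For Sat, it uses a sentence with five slashed quantifiers and shows, by a nested induction, that every model contains an isomorphic copy of the infinite grid. For FinSat, a second axiomatisation and a second induction produce finite rectangular grids, and further axioms glue three of these into a torus. The two stages end by applying Berger's theorem [3] and the Gurevich–Koryakov theorem on periodic tilings [4].

**What is new.** We keep only the "join" axiom of [1], written for a single relation:

$$J:=\ \forall x\,\forall y\,\bigl(\neg E(x,y)\ \vee\ \exists x/\{y\}\ E(y,x)\bigr).$$

A colouring modulo 3 forces the Skolem function $d$ of $J$ to act as a diagonal step. The grid can then be written down:

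$$g(i+1,j+1)=d(g(i,j)).$$

This removes the functionality, injectivity, border, corner and gluing axioms, together with both embedding arguments. We also dispense with both tiling theorems. The result is sharper than the original.

**Theorem 2.** Both lower bounds in Theorem 1(a) hold for sentences $J\wedge\psi$, where $\psi$ is a two-variable first-order sentence without equality whose only non-unary symbol is $E$.

One slashed quantifier is optimal, since FO² is decidable.

**Results used.** Part (a) uses only textbook facts: completeness of the halting problem, Minsky's theorem on two-counter machines, Kleene's recursion theorem and Gödel's completeness theorem. Part (b) uses the same two results as [1]:

- Sat and FinSat for FO² are NEXPTIME-hard (see [5]).
- Sat and FinSat for C², the extension of FO² by counting quantifiers, are in NEXPTIME (Pratt-Hartmann [6]).

No lemma of [1] is used.

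**Credit for ideas.** Homomorphic images of the grid and periodic colourings are standard tools in two-variable logic [7, 8]. Describing counter machines by Horn clauses goes back to Aanderaa and Börger (see [9]). The finite case follows Gurevich's idea of semi-conservative reduction [10], and we prove the instance we need. Section 5 is a streamlined form of the known translation of teams into relations [1, 2, 11] and contains no new idea.

## 2. Definitions

As in [1], vocabularies are relational with arities at most two, and the only variables are $x$ and $y$. FO² is built from literals, including equalities and their negations, by $\wedge,\vee,\forall,\exists$.

- IF² adds the quantifiers $\exists u/W$ with $W\subseteq\{x,y\}$. The variables in $W$ count as free.
- D² instead adds the dependence atoms ${=}(u)$ and ${=}(u,w)$ and their negations.

A *team* $X$ in a structure $\mathfrak A$ is a set of assignments with a common domain, which must contain the free variables of the formula being evaluated. The team $X$ satisfies:

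- a literal, if every member of $X$ does;
- $\alpha\wedge\beta$, if it satisfies both conjuncts;
- $\alpha\vee\beta$, if $X=Y\cup Z$ where $Y$ satisfies $\alpha$ and $Z$ satisfies $\beta$;
- $\forall u\,\alpha$, if $\{s(a/u):s\in X,\ a\in A\}$ satisfies $\alpha$;
- $\exists u\,\alpha$, if $\{s(F(s)/u):s\in X\}$ satisfies $\alpha$ for some $F:X\to A$;
- $\exists u/W\,\alpha$, if the same holds for a *$W$-independent* $F$, meaning that $F(s)$ depends only on the values of $s$ outside $W$;
- ${=}(u)$, if $u$ is constant on $X$;
- ${=}(u,w)$, if on $X$ the value of $u$ determines the value of $w$;
- a negated dependence atom, if $X$ is empty.

A sentence is true if the team $\{\emptyset\}$ satisfies it. By an immediate induction, a team satisfies a first-order formula iff all its members do. First-order sentences therefore keep their usual meaning, and we use $\to$ in them as an abbreviation.

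## 3. The grid

In $J$, the universal quantifiers produce the team of all pairs. Every $E$-edge must go to the right disjunct, and all other pairs may go to the left one. On the right, $x$ is overwritten by a value that depends only on its old value. So $J$ is true iff there is a function $d:A\to A$ with

$$E(a,b)\ \Longrightarrow\ E(b,d(a))\qquad\text{for all }a,b.\tag{1}$$

Take unary predicates $C_k$ for $k\in\mathbb Z/3$, called *colours*, and abbreviate

$$H(x,y):=E(x,y)\wedge\bigvee_k\bigl(C_k(x)\wedge C_k(y)\bigr),$$

$$V(x,y):=E(x,y)\wedge\bigvee_k\bigl(C_k(x)\wedge C_{k+1}(y)\bigr).$$

Thus an $H$-edge keeps the colour and a $V$-edge adds 1 to it. Let $\gamma$ be the equality-free FO² sentence saying:

> Every element has exactly one colour. Every $E$-edge is an $H$-edge or a $V$-edge. Every element has an $H$-successor and a $V$-successor.

**Standard models.** Let $I\subseteq\mathbb N$ be nonempty, and let $\sigma:I\to I$ satisfy $\sigma(i)\equiv i+1\pmod 3$. On $I^2$, give $(i,j)$ the colour $j\bmod 3$ and $E$-edges to $(\sigma(i),j)$ and $(i,\sigma(j))$. The first is an $H$-edge and the second is a $V$-edge. This is a model of $J\wedge\gamma$, with $d(i,j)=(\sigma(i),\sigma(j))$.

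**Lemma 3.** If $\mathfrak A\models J\wedge\gamma$ and $o\in A$, there is a map $g:\mathbb N^2\to A$ with $g(0,0)=o$ such that, for all $i,j$,

$$H\bigl(g(i,j),g(i+1,j)\bigr)\quad\text{and}\quad V\bigl(g(i,j),g(i,j+1)\bigr).$$

*Proof.* Let $a$ have colour $k$, and suppose $H(a,b)$ and $V(a,c)$. By (1), both $b$ and $c$ have an edge to $d(a)$. Their colours are $k$ and $k+1$, so the colour of $d(a)$ lies in

$$\{k,k+1\}\cap\{k+1,k+2\}=\{k+1\}.$$

Every $a$ has successors of both kinds, so for all $a,b,c$ we get

$$H(a,b)\Rightarrow V(b,d(a)),\qquad V(a,c)\Rightarrow H(c,d(a)).\tag{2}$$

Choose an $H$-successor $h(a)$ and a $V$-successor $v(a)$ of each $a$, and put

$$g(i,0)=h^i(o),\qquad g(0,j)=v^j(o),\qquad g(i+1,j+1)=d(g(i,j)).$$

The required edges along the two axes exist by construction. By (2), the horizontal edge leaving $(i,j)$ yields the vertical edge leaving $(i+1,j)$, and the vertical edge leaving $(i,j)$ yields the horizontal edge leaving $(i,j+1)$. Induction on $i+j$ gives all the edges. ∎

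## 4. The lower bounds for IF²

A *two-counter machine* has finitely many states, including start, acc and rej. It halts at acc, where it *accepts*, and at rej, where it *rejects*. Every other state $q$ has one instruction, acting on a counter $c\in\{1,2\}$:

- $\mathrm{inc}(c,r)$: add 1 to counter $c$ and go to state $r$; or
- $\mathrm{dec}(c,r,t)$: if counter $c$ is positive, subtract 1 and go to $r$; otherwise go to $t$.

The run begins in the configuration $(\mathrm{start},0,0)$. By Minsky's theorem [12], from any program without input one can compute a two-counter machine with the same outcome: accept, reject or run forever.

Given a machine $M$, take unary predicates $P_q$ for its states and $Z_1,Z_2$ for the zero tests. Write $S_1=H$ and $S_2=V$. Let $\mu_M$ be the conjunction of

$$\exists x\,\bigl(P_{\rm start}(x)\wedge Z_1(x)\wedge Z_2(x)\bigr),\qquad \forall x\,\neg P_{\rm rej}(x),\tag{3}$$

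and the universal closures of the following implications. First,

$$Z_1(x)\wedge V(x,y)\to Z_1(y),\qquad Z_2(x)\wedge H(x,y)\to Z_2(y).\tag{4}$$

For each state $q$ with instruction $\mathrm{inc}(c,r)$,

$$P_q(x)\wedge S_c(x,y)\to P_r(y).\tag{5}$$

For each state $q$ with instruction $\mathrm{dec}(c,r,t)$,

$$P_q(x)\wedge S_c(y,x)\to P_r(y),\qquad P_q(x)\wedge Z_c(x)\to P_t(x).\tag{6}$$

The sentence $\Phi_M:=J\wedge\gamma\wedge\mu_M$ has the form required in Theorem 2.

**Lemma 4.** $\Phi_M$ has a model iff $M$ does not reject. If $M$ accepts, then $\Phi_M$ has a finite model.

*Proof.* Given a model, apply Lemma 3 with $o$ a witness for the first sentence in (3). By (4), $Z_1$ holds at every $g(0,j)$ and $Z_2$ holds at every $g(i,0)$. By (5), (6) and induction along the run, $P_q(g(i,j))$ holds whenever $M$ reaches $(q,i,j)$. Since $P_{\rm rej}$ is empty, $M$ does not reject.

Conversely, suppose $M$ does not reject. Take the standard model with $I=\mathbb N$ and $\sigma(i)=i+1$. Let $Z_c$ consist of the points whose $c$-th coordinate is 0, and let

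$$P_q=\{(i,j): M\text{ reaches }(q,i,j)\}.$$

Then (3) and (4) hold, and (5) and (6) say that the set of reached configurations is closed under a step of $M$.

If $M$ accepts, choose $n$ larger than every counter value in its run. Use the same definitions with $I=\{0,\dots,n+2\}$, except that $\sigma(n+2)=n$. Again (3) and (4) hold. Every point of every $P_q$ has both coordinates below $n$, so it has the same incoming and outgoing edges as in $\mathbb N^2$. Hence (5) and (6) hold too. ∎

**Proof of Theorem 2.** The property "$M$ does not reject" is Π⁰₁-complete, so Lemma 4 gives the lower bound for satisfiability.

For finite satisfiability, let $K\subseteq\mathbb N$ be any Σ⁰₁ set. By the recursion theorem a program may use its own code. So from $e\in\mathbb N$ we can compute a program $T_e$ that first computes its own two-counter machine $M_e$ and then runs two searches in parallel:

- it enumerates $K$, and accepts if $e$ appears;
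- it enumerates the finite structures, and rejects if one satisfies $\Phi_{M_e}$.

The second search is effective because truth in a finite structure is decidable.

The program $T_e$ never rejects. If it did, it would have found a model of $\Phi_{M_e}$ although $M_e$ rejects, contradicting Lemma 4. So $T_e$ accepts whenever either search has something to find.

If $e\in K$, then $T_e$ accepts, and $\Phi_{M_e}$ has a finite model by Lemma 4. If $\Phi_{M_e}$ has a finite model, then $T_e$ accepts, and so $e\in K$. Thus $e\mapsto\Phi_{M_e}$ is a many-one reduction of $K$ to finite satisfiability. ∎

## 5. The upper bounds, and D²

We may work entirely with teams whose domain is $\{x,y\}$. To see this, fix an assignment to $x,y$ and use it to fill in the missing values in any team. This padding is a bijection between the old team and the new one, and it commutes with the team operations of Section 2. It does not affect $W$-independence, because the added values are constant. By induction, it does not affect satisfaction. In particular:

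> (∗) A sentence is true iff some one-element team with domain $\{x,y\}$ satisfies it.

We identify teams with this domain with binary relations.

Let $\varphi$ be a sentence of IF² or D². For each occurrence $\psi$ of a subformula, take a new binary symbol $R_\psi$. In formulas, $R_\psi$ abbreviates $R_\psi(x,y)$. Let $\varphi^*$ be the conjunction of $\exists x\exists y\,R_\varphi$ and the universal closures of the following axioms. In the table, $u,w$ are $x,y$ in either order.

| $\psi$ | axiom |
|---|---|
| first-order literal | $R_\psi\to\psi$ |
| $\alpha\circ\beta$, with $\circ\in\{\wedge,\vee\}$ | $R_\psi\to(R_\alpha\circ R_\beta)$ |
| $Qu\,\alpha$, with $Q\in\{\forall,\exists\}$ | $R_\psi\to Qu\,R_\alpha$ |
| $\exists u/W\,\alpha$ | $R_\psi\to R_\alpha[u:=f_\psi(\bar z)]$ |
| ${=}(u,w)$ | $\exists^{\le1}w\,R_\psi$ |
| ${=}(u)$ | $\exists^{\le1}u\,\exists w\,R_\psi$ |
| ${=}(u,u)$ | none |
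| negated dependence atom | $\neg R_\psi$ |

Here $\bar z$ lists $\{x,y\}\setminus W$, and $f_\psi$ is a new function symbol, or a constant if $\bar z$ is empty. The sentence $\varphi^*$ is computable in polynomial time and is read classically.

**Lemma 5.** $\mathfrak A\models\varphi$ iff some expansion of $\mathfrak A$ satisfies $\varphi^*$.

*Proof.* Suppose $\mathfrak A\models\varphi$. Start with the team given by (∗) and descend the syntax tree. The semantic clauses give each occurrence $\psi$ a team that satisfies it. Let $R_\psi$ be this team. At a slashed quantifier, the chosen $F$ is a function of $\bar z$, which we extend to a total function $f_\psi$. All the axioms then hold.

Conversely, suppose an expansion satisfies $\varphi^*$. We show by induction on $\psi$ that every $X\subseteq R_\psi$ satisfies $\psi$.

- For atoms, negated atoms and conjunctions, this is immediate from the axioms.
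- For $\alpha\vee\beta$, split $X$ into $X\cap R_\alpha$ and $X\cap R_\beta$.
- For $\forall u\,\alpha$, the axiom places the new team inside $R_\alpha$.
- For $\exists u\,\alpha$, let $F$ choose witnesses supplied by the axiom. For $\exists u/W\,\alpha$, use the $W$-independent function $F(s)=f_\psi(s(\bar z))$. In both cases the new team lies inside $R_\alpha$.

Since $R_\varphi$ is nonempty, (∗) gives $\mathfrak A\models\varphi$. ∎

**Proof of Theorem 1.**

(a) The sentence $\varphi^*$ is first-order, so Sat(IF²) is in Π⁰₁ by Lemma 5 and the completeness theorem. Enumerating finite structures shows that FinSat(IF²) is in Σ⁰₁. Hardness is Theorem 2.

(b) For $\varphi$ in D², no function symbols are introduced, so $\varphi^*$ is in C². Lemma 5 and [6] put both problems in NEXPTIME. They are NEXPTIME-hard because D² contains FO².

(c) On teams with domain $\{u,w\}=\{x,y\}$, the definitions give

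$${=}(u,w)\ \equiv\ \exists u/\{w\}\,(u=w),\qquad {=}(u)\ \equiv\ \exists w/\{x,y\}\,(u=w).$$

Also, ${=}(u,u)$ is equivalent to $u=u$, and a negated dependence atom is equivalent to $u\ne u$. Make these replacements in a D² sentence and prefix $\exists x\exists y$. By (∗), the result is an equivalent IF² sentence.

Finally, suppose $J$ were equivalent on finite structures to a D² sentence $J'$. Then $\Phi_M$ would have the same finite models as the D² sentence $J'\wedge\gamma\wedge\mu_M$. By Section 4, FinSat(D²) would be undecidable, contradicting (b). ∎

## 6. Remark: the same grid handles tilings

The saving does not depend on switching to counter machines. Lemma 3 also yields both tiling reductions of [1] from one sentence.

For a finite set $T$ of Wang tiles, let $\theta_T$ say in FO² that each element carries exactly one tile and that tiles match along $H$-edges and $V$-edges. By Lemma 3 and the standard model on $\mathbb N^2$, the sentence $J\wedge\gamma\wedge\theta_T$ is satisfiable iff $T$ tiles $\mathbb N^2$.

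It has a finite model iff $T$ tiles a torus. In one direction, a tiled torus unrolls to a tiling of $(\mathbb Z/m)^2$ for some multiple $m$ of 3, and this torus is a standard model.

In the other direction, given a finite model, choose $p\ge1$ with $h^{2p}=h^p$ and $d^{2p}=d^p$. On the wedge $j\ge p$, $i-j\ge p$, the value $g(i,j)=d^j(h^{i-j}(o))$ depends only on $i$ and $j$ modulo $p$. Any square of $(p+1)\times(p+1)$ points in this wedge therefore has identically tiled opposite sides, and so gives a tiled torus.
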